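\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thrm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Aut}{\mathrm{Aut}\,F_n}
\newcommand{\Out}{\mathrm{Out}\,F_n}
\newcommand{\Inn}{\mathrm{Inn}\,F_n}
\newcommand{\IA}{\mathrm{IA}_n}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[A short proof of a theorem of Satoh]{A short proof of Satoh's theorem on the twisted first cohomology of the automorphism group of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Satoh showed that the first cohomology group of the automorphism group of a free group of rank $n \geq 5$, with coefficients in the abelianization of the IA-automorphism group, is freely generated by crossed homomorphisms of Morita and Kawazumi. We give a short proof by showing that a cohomology class is determined by its value on a single automorphism. The proof needs no presentation of the group, and holds for $n \geq 3$ over any commutative ring without $2$-torsion.
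\end{abstract}
\maketitle

\section{Introduction}\label{S-Int}

Let $H$ be the abelianization of the free group $F_n$ on $x_1, \ldots, x_n$. The automorphisms of $F_n$ acting trivially on $H$ form the IA-automorphism group $\IA \subset \Aut$. Its abelianization is the $\Aut$-module
\[ V := \mathrm{Hom}_{\Z}(H, \Lambda^2 H) = H^* \otimes_{\Z} \Lambda^2 H. \]
(See \cite[Section 6]{Kaw}.) For a commutative ring $L$, put $V_L := V \otimes_{\Z} L$.

There are two natural crossed homomorphisms $\Aut \to V_L$. One, $f_M$, comes from Morita's work \cite{Mor} on the Magnus representation. The other, $f_K$, comes from Kawazumi's work \cite{Kaw} on Magnus expansions. Satoh \cite{Sat} proved that their classes form a basis of $H^1(\Aut, V_L)$ when $n \geq 5$ and $L$ is a principal ideal domain without $2$-torsion. His proof treats the $2n^2(n-1)$ coefficients of a crossed homomorphism on Nielsen's generators as unknowns. It eliminates unknowns by means of ten families of relators, and then computes the elementary divisors of the coboundary matrix.

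Other methods are available for $L=\Q$. Habiro and Katada \cite{HaK} treated $n \geq 4$ by the Hochschild--Serre spectral sequence and Borel's vanishing theorem, as improved by Li and Sun. Lindell \cite{Lin} computed the stable rational cohomology with coefficients in all tensor products of $H$ and $H^*$. These results do not detect torsion or identify integral generators. We know of no earlier proof of the integral statement other than Satoh's.

The purpose of this paper is to give a short and elementary proof of that statement, under slightly weaker hypotheses.

\begin{thrm}[$=$ Theorem \ref{T-coh}]
Let $n \geq 3$, and let $L$ be a commutative ring without $2$-torsion. Then
\[ H^1(\Aut, V_L) \cong L^{\oplus 2}, \]
and the classes of $f_M$ and $f_K$ form a basis.
\end{thrm}

The proof rests on the automorphism $\ep$ which inverts every $x_i$. It acts on $V_L$ as $-1$ and commutes with all of Nielsen's generators but one. The remaining commutator is $K_{12} : x_1 \mapsto x_2^{-1} x_1 x_2$. We deduce that the class of a crossed homomorphism $f$ is determined by the single vector $f(K_{12})$, and the symmetries of $K_{12}$ leave only two parameters for this vector. The only structure theorem for $\Aut$ that we use is that Nielsen's automorphisms generate it. We need no generators of $\IA$ and no cohomology of $\mathrm{GL}(n,\Z)$, and the isomorphism $\IA^{\mathrm{ab}} \cong V$ serves only to interpret the result.

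Our use of $\ep$ adapts the classical ``center kills'' argument, also known as Sah's lemma \cite{Sah}, to an element which is central only modulo $\IA$. For mapping class groups, an element acting as $-1$ on homology plays a similar part in the study of Earle's cocycle; see Earle \cite{Ear} and Kuno \cite{Kun}. Commutation with inversions and permutations of the basis is used to restrict the values of crossed homomorphisms in \cite{Sat}, and by Enomoto and Satoh in \cite[Section 6.1]{EnS}.

The two applications given in \cite{Sat} also follow in this generality.

\begin{coro}[$=$ Corollary \ref{C-joh}]
Let $n$ and $L$ be as above. If $2$ is not invertible in $L$, then the first Johnson homomorphism $\IA \to V_L$ is not the restriction of a crossed homomorphism on $\Aut$.
\end{coro}

\begin{prop}[$=$ Proposition \ref{P-out}]
For $n$ and $L$ as above, $H^1(\Out, V_L) \cong L$.
\end{prop}

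Section \ref{S-Pre} introduces the automorphisms that we need. Section \ref{S-Cro} constructs $f_M$ and $f_K$. The theorem is proved in Section \ref{S-Coh}, and the applications in Section \ref{S-App}.

\tableofcontents

\section{Preliminaries}\label{S-Pre}

\subsection{Notation and conventions}

\begin{itemize}
\item Automorphisms act on the left, and $[\sigma,\tau] := \sigma\tau\sigma^{-1}\tau^{-1}$. The right action of \cite{Sat} is converted to ours by $\sigma(x) = x^{\sigma^{-1}}$.
\item The class of $x \in F_n$ in $H$ is $[x]$. We put $e_i := [x_i]$ and $\bm{e}^i_{j,k} := e_i^* \otimes e_j \wedge e_k$. The $\bm{e}^i_{j,k}$ with $j<k$ form an $L$-basis of $V_L$.
\item The action on $V_L$ is $(\sigma v)(h) = \sigma(v(\sigma^{-1}h))$. For $v \in V_L$ and $j \neq k$, we write $v^i_{j,k} = -v^i_{k,j}$ for the coefficient of $e_j \wedge e_k$ in $v(e_i)$.
\item A crossed homomorphism satisfies $f(\sigma\tau) = f(\sigma) + \sigma f(\tau)$. It is principal if it has the form $\sigma \mapsto \sigma u - u$.
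\end{itemize}

\subsection{Nielsen's generators}

Let $S_m$ be the automorphism $x_m \mapsto x_m^{-1}$, and let $U$ be the automorphism $x_1 \mapsto x_1x_2$. Here and below, basis elements which are not mentioned are fixed. We regard a permutation $\pi \in \mathfrak{S}_n$ as the automorphism $x_i \mapsto x_{\pi(i)}$.

\begin{thm}[Nielsen \cite{Nie}]\label{T-Nie}
For $n \geq 2$, the permutations, the $S_m$ and $U$ generate $\Aut$.
\end{thm}

On $V_L$, a permutation acts by permuting the indices. The element $S_m$ multiplies $\bm{e}^i_{j,k}$ by $(-1)^r$, where $r$ is the number of times that $m$ occurs in $(i,j,k)$. For $U$ and $v \in V_L$ we need two formulas:
\begin{equation}\label{eq-U}
 (Uv-v)^1_{1,2} = v^2_{2,1}, \qquad (Uv-v)^i_{3,2} = v^i_{3,1} \quad (i=2,3).
\end{equation}
The first holds because $(Uv)(e_1) = U(v(e_1)-v(e_2))$ and $U$ does not change the coefficient of $e_1 \wedge e_2$. The second holds because $(Uv)(e_i) = U(v(e_i))$ and $U$ adds the coefficient of $e_3 \wedge e_1$ to that of $e_3 \wedge e_2$.

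\subsection{IA-automorphisms}

For $i \neq j$, let $K_{ij} \in \IA$ be the automorphism $x_i \mapsto x_j^{-1}x_ix_j$. Put $\ep := S_1S_2 \cdots S_n$. It acts as $-1$ on $H$, and hence also on $V_L$. In particular, $[\sigma,\ep]$ lies in $\IA$ for every $\sigma \in \Aut$. We have
\begin{equation}\label{eq-comm}
 [\pi,\ep] = [S_m,\ep] = 1, \qquad [U,\ep] = K_{12}.
\end{equation}
For the last equality, note that $\ep U^{-1} \ep^{-1}$ is the automorphism $x_1 \mapsto x_2^{-1}x_1$.

\section{Construction of crossed homomorphisms}\label{S-Cro}

We recall the definitions of $f_M$ and $f_K$, and evaluate them on $K_{ij}$. Both take values in $V$, and we keep the same names for their composites with $V \to V_L$.

\subsection{Morita's construction}

For $\sigma \in \Aut$, let $r_M(\sigma)$ be the image of the matrix of Fox derivatives $(\partial \sigma(x_q)/\partial x_p)_{p,q}$ under the ring homomorphism $\Z[F_n] \to \Z[H]$ which sends $x \in F_n$ to the class of $x^{-1}$. Fox's chain rule \cite{Fox} gives
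\[ r_M(\sigma\tau) = r_M(\sigma) \cdot \sigma(r_M(\tau)). \]
Thus $\det r_M(\sigma)$ is a unit of the Laurent polynomial ring $\Z[H]$, so up to sign it is an element $d(\sigma)$ of $H$. The same formula shows that $d : \Aut \to H$ is a crossed homomorphism. Define an equivariant map $\iota : H \to V$ by $\iota(h)(y) := y \wedge h$, and put $f_M := \iota \circ d$.

The matrix $r_M(K_{ij})$ agrees with the identity outside the $i$-th column. Since $\partial(x_j^{-1}x_ix_j)/\partial x_i = x_j^{-1}$, we get $d(K_{ij}) = e_j$. That is,
\begin{equation}\label{eq-fM}
 f_M(K_{ij}) = \iota(e_j) = \sum_{l \neq j} \bm{e}^l_{l,j}.
\end{equation}

\subsection{Kawazumi's construction}

Let $\theta$ be the homomorphism from $F_n$ to the group of units of the exterior algebra of $H$ given by $\theta(x_i) = 1+e_i$. It is the image of the standard Magnus expansion. Its component $\theta_2 : F_n \to \Lambda^2H$ of degree two satisfies
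\[ \theta_2(xy) = \theta_2(x) + \theta_2(y) + [x] \wedge [y]. \]
For $\sigma \in \Aut$, the map $\sigma \circ \theta_2 \circ \sigma^{-1}$ satisfies the same equation. Therefore
\[ f_K(\sigma) := \theta_2 - \sigma \circ \theta_2 \circ \sigma^{-1} \]
is a homomorphism $F_n \to \Lambda^2H$, that is, an element of $V$. The rule $f_K(\sigma\tau) = f_K(\sigma) + \sigma f_K(\tau)$ is immediate from this formula. Since
\[ \theta(K_{ij}^{-1}(x_i)) = (1+e_j)(1+e_i)(1-e_j) = 1 + e_i - 2\, e_i \wedge e_j, \]
we have
\begin{equation}\label{eq-fK}
 f_K(K_{ij}) = 2\,\bm{e}^i_{i,j}.
\end{equation}

\section{The first cohomology group}\label{S-Coh}

From now on, $L$ is a commutative ring without $2$-torsion. The symbol $\equiv$ denotes congruence modulo $2L$ or $2V_L$.

\begin{thm}\label{T-coh}
For $n \geq 3$, the $L$-module $H^1(\Aut, V_L)$ is free of rank two, with basis the classes of $f_M$ and $f_K$.
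\end{thm}

\begin{proof}
Let $f : \Aut \to V_L$ be a crossed homomorphism, and put
\[ v := f(K_{12}), \qquad w := f(\ep). \]
Apply $f$ to $\sigma\ep = [\sigma,\ep]\,\ep\sigma$. Since $[\sigma,\ep]$ acts trivially and $\ep$ acts as $-1$, we get $f(\sigma) + \sigma w = f([\sigma,\ep]) + w - f(\sigma)$. In other words,
\begin{equation}\label{eq-key}
 2f(\sigma) + \sigma w - w = f([\sigma,\ep]) \qquad (\sigma \in \Aut).
\end{equation}
Reducing modulo $2$ and using (\ref{eq-comm}), we obtain
\begin{equation}\label{eq-mod}
 \pi w \equiv w \quad (\pi \in \mathfrak{S}_n), \qquad Uw - w \equiv v.
\end{equation}

\medskip
\noindent{\bf Step I.} (We have $v = a\,\bm{e}^1_{1,2} + b\,\iota(e_2)$ for some $a, b \in L$.)

If $\sigma$ commutes with $K_{12}$, then $f(\sigma) + \sigma v = v + f(\sigma)$, so $\sigma$ fixes $v$. This applies to $S_m$ for every $m \neq 2$, including $m=1$. As $L$ has no $2$-torsion, $v^i_{j,k}$ vanishes unless each $m \neq 2$ occurs an even number of times in $(i,j,k)$. Since $j \neq k$, this condition means that $\{j,k\} = \{i,2\}$. Hence
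\[ v = \sum_{i \neq 2} c_i\, \bm{e}^i_{i,2} \qquad (c_i \in L). \]
The permutations of $x_3, \ldots, x_n$ also commute with $K_{12}$, so $c_3 = \cdots = c_n$. Take $b = c_3$ and $a = c_1 - c_3$.

\medskip
\noindent{\bf Step II.} (The coefficient $a$ lies in $2L$.)

By (\ref{eq-mod}) and (\ref{eq-U}),
\[ a = v^1_{1,2} - v^3_{3,2} \equiv w^2_{2,1} - w^3_{3,1} \equiv 0. \]
The last congruence holds because the transposition $(2\ 3)$ fixes $w$ modulo $2$.

\medskip
\noindent{\bf Step III.} (If $v=0$, then $f$ is principal.)

In this case, (\ref{eq-mod}) and (\ref{eq-U}) give $w^2_{3,1} \equiv w^3_{3,1} \equiv 0$. Every basis vector of $V_L$ is carried by a permutation to $\pm\bm{e}^2_{3,1}$ or $\pm\bm{e}^3_{3,1}$, and permutations fix $w$ modulo $2$. Hence $w = 2u$ for some $u \in V_L$.

The left side of (\ref{eq-key}) is a crossed homomorphism in $\sigma$. By (\ref{eq-comm}) and $v=0$, it vanishes on the generators in Theorem \ref{T-Nie}, so it vanishes identically. Cancelling $2$, we get $f(\sigma) = u - \sigma u$ for all $\sigma$.

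\medskip
Now let $f$ be arbitrary. By Steps I and II, $f(K_{12}) = 2c\,\bm{e}^1_{1,2} + b\,\iota(e_2)$ for some $b, c \in L$. By (\ref{eq-fM}) and (\ref{eq-fK}), the crossed homomorphism $f - bf_M - cf_K$ vanishes on $K_{12}$, so it is principal by Step III. Thus the classes of $f_M$ and $f_K$ generate $H^1(\Aut,V_L)$.

Finally, suppose that $bf_M + cf_K$ is principal. Then it vanishes on $K_{12} \in \IA$, so $b\,\iota(e_2) + 2c\,\bm{e}^1_{1,2} = 0$. The coefficient of $\bm{e}^3_{3,2}$ gives $b=0$. Then $2c=0$, and so $c=0$.
\end{proof}

\section{Some applications}\label{S-App}

Both results below are due to Satoh \cite{Sat} when $n \geq 5$ and $L$ is a principal ideal domain.

\subsection{The first Johnson homomorphism}

Identify $[F_n,F_n]/[F_n,[F_n,F_n]]$ with $\Lambda^2H$ by $[x,y] \mapsto [x] \wedge [y]$. The first Johnson homomorphism $\tau_1 : \IA \to V$ sends $\sigma$ to the map $[x] \mapsto x^{-1}\sigma(x)$. Write $\tau_{1,L}$ for its composite with $V \to V_L$.

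\begin{cor}\label{C-joh}
Let $n \geq 3$. If $2$ is not invertible in $L$, then $\tau_{1,L}$ is not the restriction of a crossed homomorphism $\Aut \to V_L$.
\end{cor}

\begin{proof}
We have $\tau_{1,L}(K_{12}) = \bm{e}^1_{1,2}$. An extension would therefore have $a=1$ in Step I, and Step II would give $1 \in 2L$.
\end{proof}

\subsection{Outer automorphism group}

Let $\Inn$ be the group of inner automorphisms, and put $\Out := \Aut/\Inn$.

\begin{pro}\label{P-out}
For $n \geq 3$, we have $H^1(\Out, V_L) \cong L$.
\end{pro}

\begin{proof}
We deduce this from Theorem \ref{T-coh} as in \cite{Sat}. The group $\Inn$ acts trivially on $V_L$. By the inflation--restriction sequence, $H^1(\Out,V_L)$ is therefore isomorphic to the module of those $bf_M + cf_K$ which vanish on $\Inn$.

The group $\Inn$ is generated by the products $\prod_{i \neq j} K_{ij}$ for $1 \leq j \leq n$. By (\ref{eq-fM}) and (\ref{eq-fK}), the value of $bf_M + cf_K$ on the $j$-th product is $((n-1)b + 2c)\,\iota(e_j)$. Hence
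\[ H^1(\Out,V_L) \cong \{ (b,c) \in L^{\oplus 2} \mid (n-1)b + 2c = 0 \}. \]
If $n$ is odd, we may cancel $2$, and this module is free on $(1, (1-n)/2)$. If $n$ is even, the integers $n-1$ and $2$ are coprime, and it is free on $(2, 1-n)$.
\end{proof}

\end{document}
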